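\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\At}{\widetilde{\mathrm{A}}}
\newcommand{\Bt}{\widetilde{\mathrm{B}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Sen}{\mathrm{Sen}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Kla}{K\text{-}\mathrm{la}}
\newcommand{\Kpa}{K\text{-}\mathrm{pa}}

\begin{document}

\title{Lubin-Tate theory and Taylor expansions at a single torsion point}
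\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $p$-adic field $K$, Porat proved that the invariants which
$p$-adic Hodge theory attaches to a $K$-analytic representation of
$\Gal(\overline{K}/K)$ can be read off from its Lubin-Tate
$(\varphi_q,\Gamma_K)$-module. This extends Berger's cyclotomic dictionary.

We give a shorter proof of this theorem. It rests on an elementary
criterion: if the Taylor expansion of an element of the big Robba ring at
one torsion point of high enough level has coefficients in the field
generated by that point, then the element is an ordinary Laurent series
over $K$. The criterion is proved by repeated division and the maximum
principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\Q_p$. In \cite{Be02},
Berger explained how to recover the crystalline, semistable and de Rham
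periods of a representation of $G_K=\Gal(\overline{K}/K)$ from its
cyclotomic $(\varphi,\Gamma)$-module over the Robba ring. It is through
this dictionary that Colmez \cite{Co08} turned the crystalline periods
found by Kisin \cite{Ki03} into triangulations. Berger later attached a
Lubin-Tate $(\varphi_q,\Gamma_K)$-module $\D_{\rig,K}^{\dagger}(V)$ over
the Robba ring $\B_{\rig,K}^{\dagger}$ to every $K$-analytic
representation $V$ (see \cite{Be16}). Porat extended the dictionary to
these modules and applied it to overconvergent Hilbert eigenforms. Our
purpose is to give a simpler proof of his result, which is Theorem A and
Theorem 5.5 of \cite{Po22} (see Theorem \ref{thm:main} below).

\medskip
\textbf{Theorem A.} \emph{If $V$ is a $K$-analytic representation of
$G_K$ and $*$ is one of $\Sen$, $\dif$, $\dR$, $\cris$, $\st$, then
\[
\D_{*,K}(V)\cong\D_{*,K}\left(\D_{\rig,K}^{\dagger}(V)\right),
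\]
naturally in $V$.}
\medskip

The difficulty is one of descent. A period of $V$ is at first a
combination of elements of $\D_{\rig,K}^{\dagger}(V)$ whose coefficients
come from a much larger ring $\Bt_{\rig}^{\dagger}$, and one has to move
these coefficients into $\B_{\rig,K}^{\dagger}$. In the cyclotomic case
this is done with Tate's normalized traces, which are not available for
a general Lubin-Tate tower. The proof in \cite{Po22} starts instead from
Berger's determination of the pro $K$-analytic vectors of
$(\Bt_{\rig}^{\dagger})^{H_K}$ (Theorem 4.4 of \cite{Be16}). It extends
that result to $\Bt_{\log}^{\dagger}$ through estimates based on de
Shalit's Mahler basis \cite{dS16}. For $\D_{\Sen,K}$ and $\D_{\dif,K}$,
it also extends the Sen theory of Berger and Colmez \cite{BC16} to
fields which are not Galois over $\Q_p$, and lifts it to $\B_{\dR}^{+}$.
Among related works, Poyeton's comparison with $\B$-pairs \cite{Poy20}
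also uses Theorem 4.4 of \cite{Be16}, while Gao, Porat and Poyeton
\cite{GPP26} treat the de Rham side for general $p$-adic Lie towers by
means of higher locally analytic vectors.

Our argument appeals to none of these tools. The descent comes from the
following statement, which involves no group action (see Theorem
\ref{thm:descent}). Here $u_n$ is a primitive $\pi^n$-torsion point of
the Lubin-Tate group, $K_n=K(u_n)$, the ring $\Bt_{\rig}^{\dagger,r}$
corresponds to the annulus $r\le|T|<1$, and $\iota_n$ is the usual map
to $\B_{\dR}^{+}$, which one may think of as Taylor expansion at $u_n$.

\medskip
\textbf{Theorem B.} \emph{Let $f\in\Bt_{\rig}^{\dagger,r}$. If
$\iota_n(f)\in K_n[[t_K]]$ for a single $n$ with $|u_n|^2\ge r$, then
$f\in\B_{\rig,K}^{\dagger}$.}
\medskip

To prove it, we expand $f$ in powers of a Laurent polynomial $h$ which
vanishes at $u_n$, chosen so that $|h|$ grows on both sides of the circle
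through $u_n$. The maximum principle then forces the expansion to
converge. Given Theorem B, the crystalline and semistable cases of
Theorem A reduce to the de Rham case. The logarithm needs no estimates,
because all that matters is that its Taylor coefficients lie in $K_n$.
The cases $\Sen$, $\dif$ and $\dR$ need no Sen theory, because
$\D_{\rig,K}^{\dagger}(V)$ already provides a basis of analytic vectors.

Apart from the basic properties of the period rings, we quote three
results. The first is the Galois invariants of $\C_p$ and of its
cyclotomic twist \cite{Ta67}. The second is Berger's construction of
$\D_{\rig,K}^{\dagger}(V)$, without which Theorem A cannot be stated.
The third is a comparison between two of the big period rings from
\cite{Be02}, in which neither the Robba ring nor the Lubin-Tate tower
appears. The last two are also inputs to \cite{Po22}. No result of
\cite{Po22} is used. The applications to triangulations and to Hilbert
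eigenforms are deduced from Theorem A in \S\S6--7 of \cite{Po22}, and we
do not repeat those deductions.

\subsection{Structure of the article}

In \S2 we compute $\D_{\Sen,K}$ and $\D_{\dif,K}$ in the presence of an
analytic basis. In \S3 we recall the big period rings and prove Theorem
B. Theorem A is deduced in \S4.

\subsection{Notations and conventions}

We fix a uniformizer $\pi$ of $K$, and write $q$ for the order of the
residue field and $K_0$ for the maximal unramified subfield. Let
$\mathcal{F}$ be the Lubin-Tate group of $\pi$, with the coordinate for
which $[\pi](T)=\pi T+T^q$; the rings below do not depend on the
coordinate. Choose primitive $\pi^n$-torsion points $u_n$ with
$[\pi](u_{n+1})=u_n$. For $n\ge1$ put $K_n=K(u_n)$. The minimal
polynomial $Q_n$ of $u_n$ over $K$ is Eisenstein of degree
$q^{n-1}(q-1)$. We set $K_\infty=\cup_nK_n$,
$H_K=\Gal(\overline{K}/K_\infty)$, $\Gamma_K=G_K/H_K$ and
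$\Gamma_n=\Gal(K_\infty/K_n)$. The Lubin-Tate character is $\chi_\pi$,
and $\lambda=\log\chi_\pi$.

Let $\At^{+}=W(\mathcal{O}_{\C_p^\flat})\otimes_{\mathcal{O}_{K_0}}
\mathcal{O}_K\subset\B_{\dR}^{+}$, with its $\mathcal{O}_K$-linear
Frobenius $\varphi_q$ and Fontaine's map $\theta$. By \S\S8--9 of
\cite{Co02} there is $u\in\At^{+}$ such that
\[
\varphi_q(u)=[\pi](u),\qquad g(u)=[\chi_\pi(g)](u),\qquad
\theta(\varphi_q^{-n}(u))=u_n.
\]
The element $t_K=\log_{\mathcal{F}}(u)$ is a uniformizer of
$\B_{\dR}^{+}$, with $g(t_K)=\chi_\pi(g)t_K$ and
$\varphi_q(t_K)=\pi t_K$.

Throughout, $V$ is a continuous $K$-linear representation of $G_K$ of
dimension $d$. It is $K$-analytic when the semilinear representations
$\C_p\otimes_K^\tau V$ are trivial for all embeddings
$\tau\ne\mathrm{Id}$ of $K$. Coefficients in a finite extension $E$ of
$K$ need no separate treatment: our maps are functorial in the
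underlying $K$-linear representation, and so they are $E$-linear.

\subsection{Acknowledgments of earlier work}

The closest precedent for Theorem B is \S\S3--4 of \cite{Be16}, where
analytic vectors are studied through expansions in powers of $Q_n/\pi$.
The idea of dividing repeatedly by $Q_n$ comes from there. What we add
is the choice of $h$ and the estimate of Lemma \ref{lem:max}, which make
the expansion converge on an annulus. Expansions in powers of a rational
function are classical in complex analysis (see \cite{Wa35}).
Proposition \ref{prop:Kinfty} is due to Berger and Colmez (see
\cite{BC16}, and Proposition 2.10 of \cite{Be16}); we give a direct
proof. Proposition \ref{prop:basis} combines the argument of Proposition
2.2 of \cite{Be16} with the d\'evissage of Proposition 2.6 of
\cite{Po22}, and Lemma \ref{lem:level} is the usual recursion at a
regular singular point. The comparison maps, the reduction in Corollary
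\ref{cor:st} and the use of Frobenius at the end of \S4 follow
\cite{Be02} and \cite{Po22}.

\section{Locally $K$-analytic vectors and de Rham periods}

This section contains everything we need about analytic vectors. It
takes place entirely inside $\B_{\dR}\otimes_KV$.

\subsection{Locally $K$-analytic vectors in $\widehat{K}_\infty$}

Let $W$ be a $K$-Banach space, and let $m$ be large enough for $\exp$ to
converge on $\pi^m\mathcal{O}_{\C_p}$. We call a function
$\Gamma_m\to W$ \emph{analytic} if it has the form
$g\mapsto\sum_{k\ge0}\lambda(g)^kw_k$ with $\pi^{mk}w_k\to0$. If its
values lie in a closed subspace, then so do the $w_k$. For functions with
values in a Banach algebra, products of analytic functions are analytic,
and an analytic function which is invertible at $1$ has an analytic
inverse on a smaller subgroup.

If $\Gamma_K$ acts on $W$, the space $W^{\Kla}$ of \emph{locally
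$K$-analytic vectors} consists of the vectors whose orbit map is analytic
on some $\Gamma_m$. For a Fr\'echet space $W=\varprojlim W_i$, the
\emph{pro $K$-analytic vectors} are $W^{\Kpa}=\varprojlim W_i^{\Kla}$.
For an increasing union of Fr\'echet spaces one takes the union of these.

\begin{prop}\label{prop:Kinfty}
Every locally $K$-analytic vector of $\widehat{K}_\infty$ lies in
$K_\infty$.
\end{prop}

\begin{proof}
Recall from \cite{Ta67} that $\C_p^{G_L}=L$ and
$\C_p(\chi_{\cyc})^{G_L}=0$ for every finite extension $L$ of $K$.

Suppose that $g(x)=F(\lambda(g))$ for $g\in\Gamma_m$, where
$F\in\widehat{K}_\infty[[X]]$ converges on
$\Delta=\pi^m\mathcal{O}_{\C_p}$. If $F$ is constant, then $x\in K_m$.
Assume that it is not. For $g\in G_{K_m}$, let $F^g$ be obtained by
applying $g$ to the coefficients of $F$. Then
\[
F^g(X)=F(X+\lambda(g)),
\]
since both sides take the value $gg'(x)$ at $\lambda(g')$ for every
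$g'\in\Gamma_m$.

Choose $a\in K_\infty$ close to $x=F(0)$. By Weierstrass preparation,
$F-a$ has a zero $y\in\Delta$, and it has only finitely many. If
$g\in G_{K_m}$ fixes $a$, then $F(g(y)+\lambda(g))=F^g(g(y))=a$. The
continuous function $g\mapsto g(y)+\lambda(g)$ therefore takes finitely
many values near $1$, so it equals $y$ on an open subgroup $G_L$. It
follows that $\exp(y)t_K$ is a nonzero $G_L$-invariant element of
$t_K\B_{\dR}^{+}/t_K^2\B_{\dR}^{+}\cong\C_p(\chi_{\cyc})$, which is
impossible.
\end{proof}

\subsection{The modules $\D_{\Sen,K}$, $\D_{\dif,K}$ and $\D_{\dR,K}$}

As in \S3 of \cite{Po22}, put
\begin{align*}
\D_{\Sen,K}(V)&=(\C_p\otimes_KV)^{H_K,\Kla}, &
\D_{\dif,K}^{+}(V)&=(\B_{\dR}^{+}\otimes_KV)^{H_K,\Kpa},\\
\D_{\dR,K}(V)&=(\B_{\dR}\otimes_KV)^{G_K}, &
\D_{\dif,K}(V)&=(\B_{\dR}\otimes_KV)^{H_K,\Kpa}.
\end{align*}
Here $\B_{\dR}^{+}$ is the limit of the Banach algebras
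$\B_l=\B_{\dR}^{+}/t_K^l$, and $\B_{\dR}=\cup_kt_K^{-k}\B_{\dR}^{+}$.
Since $\chi_\pi=\exp\lambda$ near $1$, and since invariant vectors are
analytic, we have
\begin{equation}\label{eq:formal}
\D_{\dif,K}(V)=\D_{\dif,K}^{+}(V)[1/t_K],\qquad
\D_{\dR,K}(V)=\D_{\dif,K}(V)^{\Gamma_K}.
\end{equation}

\begin{prop}\label{prop:basis}
Suppose that $\varepsilon_1,\dots,\varepsilon_d\in\D_{\dif,K}^{+}(V)$
form a $\B_{\dR}^{+}$-basis of $\B_{\dR}^{+}\otimes_KV$. Then
\[
\D_{\Sen,K}(V)=\oplus_iK_\infty\theta(\varepsilon_i),\qquad
\D_{\dif,K}^{+}(V)=\oplus_iK_\infty[[t_K]]\varepsilon_i.
\]
\end{prop}

\begin{proof}
It suffices to show for each $l\ge1$ that
\[
(\B_l\otimes_KV)^{H_K,\Kla}
=\oplus_i\left(K_\infty[t_K]/t_K^l\right)\varepsilon_i.
\]
The right side is clearly contained in the left. Let
$w=\sum a_i\varepsilon_i$ belong to the left side, so that
$a_i\in\B_l^{H_K}$. In a $K$-basis of $V$, the equation
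$g(w)=\sum g(a_i)g(\varepsilon_i)$ is a linear system for the $g(a_i)$.
Its matrix is invertible, and both the matrix and $g(w)$ are analytic
near $g=1$. Hence the $a_i$ are locally $K$-analytic.

It remains to see that any $a\in\B_l^{H_K,\Kla}$ lies in
$K_\infty[t_K]/t_K^l$. We have $\theta(a)\in K_\infty$ by Proposition
\ref{prop:Kinfty}, which settles the case $l=1$. For $l>1$,
multiplication by $t_K$ identifies $\B_{l-1}(\chi_\pi)$ with the closed
subspace $\ker\theta$ of $\B_l$. So
$(a-\theta(a))/t_K\in\B_{l-1}^{H_K,\Kla}$, and induction applies.
\end{proof}

A series in $K_\infty((t_K))$ need not have all its coefficients in one
$K_m$. For invariant vectors, however, this does hold.

\begin{lem}\label{lem:level}
In the setting of Proposition \ref{prop:basis}, suppose that
$\oplus_iK_n[[t_K]]\varepsilon_i$ is stable under $\Gamma_K$. Then each
element of $\D_{\dR,K}(V)$ lies in $\oplus_iK_m((t_K))\varepsilon_i$ for
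some $m\ge n$.
\end{lem}

\begin{proof}
By \eqref{eq:formal} and Proposition \ref{prop:basis}, the coordinate
vector of such an element is $\sum_{k\gg-\infty}a_kt_K^k$ with
$a_k\in K_\infty^d$. Let $\sum_{j\ge0}M_j(g)t_K^j$ be the matrix of $g$
in the basis $(\varepsilon_i)$. Each function
$M_j:\Gamma_K\to\mathrm{M}_d(K_n)$ is analytic near $1$; let
$M_j'\in\mathrm{M}_d(K_n)$ be its derivative at $1$ with respect to
$\lambda$. Fix $k$. For $g$ close enough to $1$ to fix the finitely many
nonzero $a_i$ with $i\le k$, invariance gives
$\sum_{j\ge0}\chi_\pi(g)^{k-j}M_j(g)a_{k-j}=a_k$. Differentiating at
$g=1$, we obtain
\[
(k+M_0')a_k=-\sum_{j\ge1}M_j'a_{k-j}.
\]
There is $k_0$ such that $k+M_0'$ is invertible for all $k>k_0$. Choose
$m\ge n$ with $a_k\in K_m^d$ for $k\le k_0$. By the recursion, the same
holds for all $k$.
\end{proof}

\section{Big period rings}

We now prove Theorem B, and then recall how the big period rings compute
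semistable periods.

\subsection{The ring $\Bt_{\rig}^{\dagger}$}

It is convenient to index the norms by the radius $|T|$ itself. This
changes the superscripts used in \cite{Be16} and \cite{Po22}, but not the
rings. Let $v$ be the valuation of $\C_p^\flat$ for which the reduction
$\overline{u}$ of $u$ has valuation $1$. For $|\pi|<\rho<1$, define a
norm on $\At^{+}[1/\pi,1/[\overline{u}]]$ by
\[
\Big|\sum_{k\gg-\infty}\pi^k[x_k]\Big|_\rho=\sup_k|\pi|^k\rho^{v(x_k)}.
\]
For a compact interval $I\subset(|\pi|,1)$, let $\Bt^I$ be the completion
for $|x|_I=\sup_{\rho\in I}|x|_\rho$. Put
$\Bt_{\rig}^{\dagger,r}=\varprojlim_{s<1}\Bt^{[r,s]}$ and
$\Bt_{\rig}^{\dagger}=\cup_r\Bt_{\rig}^{\dagger,r}$. The group $G_K$ acts
on these rings, and $\varphi_q$ maps $\Bt_{\rig}^{\dagger,r}$ bijectively
onto $\Bt_{\rig}^{\dagger,r^{1/q}}$. Let $\B_{\rig,K}^{\dagger,r}$ be the
ring of Laurent series over $K$ which converge on $r\le|T|<1$, so that
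the Robba ring is $\B_{\rig,K}^{\dagger}=\cup_r\B_{\rig,K}^{\dagger,r}$.
Finally, set $\rho_n=|u_n|$, so that $\rho_{n+1}=\rho_n^{1/q}$.

We use the following basic facts (see \S2 of \cite{Be02}, \S3 of
\cite{Be16} and Chapter 1 of \cite{FF18}).

\begin{enumerate}
\item[(R1)] The norms $|\cdot|_\rho$ are multiplicative. For
$x\in\Bt^I$, the function $|x|_\rho$ is continuous and convex in
$\log\rho$ for $\rho\in I$.
\item[(R2)] We have $|\sum a_ju^j|_\rho=\max|a_j|\rho^j$ for $a_j\in K$,
and $T\mapsto u$ identifies $\B_{\rig,K}^{\dagger,r}$ with the closure of
$K[u,u^{-1}]$ in $\Bt_{\rig}^{\dagger,r}$.
\item[(R3)] If $\rho_n\in I$, then $\varphi_q^{-n}:\At^{+}\to\B_{\dR}^{+}$
extends to a continuous $G_K$-equivariant map of $K$-algebras
$\iota_n:\Bt^I\to\B_{\dR}^{+}$, and $\iota_{n+1}\circ\varphi_q=\iota_n$.
For $r\le\rho_n$ it sends $\B_{\rig,K}^{\dagger,r}$ into $K_n[[t_K]]$.
\item[(R4)] For $r\le\rho_n$, the element $Q_n(u)$ generates the kernel
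of $\theta\circ\iota_n$ on $\Bt_{\rig}^{\dagger,r}$, and
$\iota_n(Q_n(u))$ is a uniformizer of $\B_{\dR}^{+}$.
\end{enumerate}

Fact (R4) is the completed form of the statement that $Q_n(u)$ generates
the kernel of $\theta\circ\varphi_q^{-n}:\At^{+}\to\mathcal{O}_{\C_p}$
(Proposition 8.3 of \cite{Co02}). Indeed, as this map is onto, an element
of the kernel in $\Bt_{\rig}^{\dagger,r}$ is a limit of elements
$Q_n(u)y_i$ of the kernel in $\At^{+}[1/\pi,1/[\overline{u}]]$, and the
$y_i$ converge by multiplicativity.

\subsection{Descent to the Robba ring}

Fix $r$ and $n$ with $|\pi|<r\le\rho_n^2$, and let $\delta=[K_n:K]$, so
that $\rho_n^\delta=|\pi|$. Define
\[
h=\frac{Q_n(u)^2}{\pi u^\delta},\qquad
\mathcal{L}=\bigoplus_{-\delta\le j<\delta}Ku^j.
\]
As $Q_n$ is Eisenstein, $|Q_n(u)|_\rho=\max(\rho,\rho_n)^\delta$, and
therefore
\begin{equation}\label{eq:h}
|h|_\rho=\max(\rho/\rho_n,\rho_n/\rho)^\delta.
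\end{equation}
For $1<c<1/\rho_n$, the interval $J=[\rho_n/c,c\rho_n]$ is contained in
$[r,1)$, and $|h|_\rho=c^\delta$ at both of its endpoints.

\begin{lem}\label{lem:max}
If $f=A+hf'$ with $f,f'\in\Bt^J$ and $A\in\mathcal{L}$, then
$|f'|_J\le c^{-\delta}|f|_J$.
\end{lem}

\begin{proof}
Suppose not. By convexity, the maximum of $|f'|_\rho$ on $J$ is attained
at an endpoint $s$; if it is attained at both, take $s$ to be the right
one. Then $|hf'|_s=c^\delta|f'|_J>|f|_s$. By continuity
$|hf'|_\rho>|f|_\rho$ for $\rho\in J$ near $s$. So $A\ne0$, and for such
$\rho$ we have
\[
|f'|_\rho=|A|_\rho/|h|_\rho.
\]
Write $A=\sum a_ju^j$. If $s$ is the right endpoint, this quotient is
$\rho_n^{\delta}\max_j|a_j|\rho^{j-\delta}$. It is strictly decreasing
because $j<\delta$, which contradicts maximality at $s$. If $s$ is the
left endpoint, the quotient is
$\rho_n^{-\delta}\max_j|a_j|\rho^{j+\delta}$, which is nondecreasing
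because $j\ge-\delta$. But in this case $|f'|_\rho$ is strictly smaller
at the right endpoint than at $s$. By convexity it is strictly smaller at
every point of $J$ other than $s$, again a contradiction.
\end{proof}

\begin{thm}\label{thm:descent}
Let $r\le\rho_n^2$ and $f\in\Bt_{\rig}^{\dagger,r}$. If
$\iota_n(f)\in K_n[[t_K]]$, then $f\in\B_{\rig,K}^{\dagger,\rho_n}$.
\end{thm}

\begin{proof}
The map $\iota_n:\mathcal{L}\to K_n[[t_K]]/t_K^2$ is injective. Indeed,
if $A$ is in its kernel, then $u^\delta A$ is a polynomial in $u$ of
degree less than $2\delta$ which is divisible by $Q_n^2$. Both sides have
dimension $2\delta$ over $K$, so the map is bijective.

Choose $A_0\in\mathcal{L}$ with $\iota_n(f-A_0)\in t_K^2K_n[[t_K]]$.
Applying (R4) twice, we can write $f=A_0+hf_1$ with
$f_1\in\Bt_{\rig}^{\dagger,r}$. Since
$\iota_n(h)\in t_K^2K_n[[t_K]]^\times$, we again have
$\iota_n(f_1)\in K_n[[t_K]]$. Repeating this, we obtain
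$f_k=A_k+hf_{k+1}$ with $A_k\in\mathcal{L}$ for all $k$, and so
\[
f=A_0+A_1h+\dots+A_{k-1}h^{k-1}+h^kf_k.
\]
Given $s\in[\rho_n,1)$, choose $c$ with $s<c\rho_n<1$. Lemma
\ref{lem:max} gives $|f_k|_J\le c^{-\delta k}|f|_J$, and then
\eqref{eq:h} gives
\[
|h^kf_k|_{[\rho_n,s]}\le\left(\frac{s}{c\rho_n}\right)^{\delta k}|f|_J
\longrightarrow0.
\]
The $A_i$ do not depend on $s$. Thus $f$ is the limit in
$\Bt_{\rig}^{\dagger,\rho_n}$ of the Laurent polynomials
$\sum_{i<k}A_ih^i$, and (R2) finishes the proof.
\end{proof}

\begin{cor}\label{cor:descent}
Let $r\le\rho_n^2$ and $f\in\Bt_{\rig}^{\dagger,r}$. If
$\iota_n(f)\in K_m((t_K))$ for some $m\ge n$, then
$\varphi_q^{m-n}(f)\in\B_{\rig,K}^{\dagger}$.
\end{cor}

\begin{proof}
The element $\varphi_q^{m-n}(f)$ lies in $\Bt_{\rig}^{\dagger,r'}$, where
$r'=r^{1/q^{m-n}}\le\rho_m^2$. Its image under $\iota_m$ is $\iota_n(f)$,
which belongs to $K_m((t_K))\cap\B_{\dR}^{+}=K_m[[t_K]]$. Now use Theorem
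\ref{thm:descent}.
\end{proof}

\begin{rem}
Although we shall not need it, this also reproves Berger's result that a
pro $K$-analytic vector $f$ of $(\Bt_{\rig}^{\dagger,r})^{H_K}$ lies in
$\cup_k\varphi_q^{-k}(\B_{\rig,K}^{\dagger})$. Choose $n$ with
$\rho_n^2\ge r$, and $m\ge n$ such that the orbit map of $f$ in
$\Bt^{[r,\rho_n]}$ is analytic on $\Gamma_m$. By Proposition
\ref{prop:basis} for $V=K$, we have $\iota_n(f)=\sum a_kt_K^k$ with
$a_k\in K_\infty$. Each function $g\mapsto g(a_k)$ is then both analytic
on $\Gamma_m$ and locally constant. So $a_k\in K_m$, and Corollary
\ref{cor:descent} applies.
\end{rem}

\subsection{The modules $\D_{\cris,K}$ and $\D_{\st,K}$}

Let $\B_{\max}^{+}$ and $\B_{\st}^{+}=\B_{\max}^{+}[\log[p^\flat]]$ be as
in \cite{Be02}. Following \cite{Po22}, put
$\B_{\max,K}=(\B_{\max}^{+}\otimes_{K_0}K)[1/t_K]$,
$\B_{\st,K}=(\B_{\st}^{+}\otimes_{K_0}K)[1/t_K]$ and
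\begin{align*}
\D_{\st,K}(V)&=(\B_{\st,K}\otimes_KV)^{G_K},\\
\D_{\cris,K}(V)&=(\B_{\max,K}\otimes_KV)^{G_K}=\D_{\st,K}(V)^{N=0}.
\end{align*}

Starting from $W(\mathcal{O}_{\C_p^\flat})$ in place of $\At^{+}$, one
obtains the rings $\Bt_{\rig,0}^{\dagger}$ and
$\Bt_{\log,0}^{\dagger}=\Bt_{\rig,0}^{\dagger}[\log[p^\flat]]$ of \S2 of
\cite{Be02}. Completion commutes with the finite extension of scalars
from $K_0$ to $K$, so
$\Bt_{\rig}^{\dagger}=\Bt_{\rig,0}^{\dagger}\otimes_{K_0}K$. We put
$\Bt_{\log}^{\dagger}=\Bt_{\log,0}^{\dagger}\otimes_{K_0}K$. The element
$\log u=\log[\overline{u}]+\log(u/[\overline{u}])$ is congruent modulo
$\Bt_{\rig}^{\dagger}$ to a nonzero rational multiple of $\log[p^\flat]$.
Hence $\Bt_{\log}^{\dagger}$ is the polynomial ring
$\Bt_{\rig}^{\dagger}[\log u]$, and $N$ is a nonzero multiple of
$\partial=d/d\log u$. The actions are given by
\[
g(\log u)=\log u+\log\frac{g(u)}{u},\qquad
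\varphi_q(\log u)=q\log u+\log\frac{\varphi_q(u)}{u^q}.
\]
They preserve $\B_{\log,K}^{\dagger}=\B_{\rig,K}^{\dagger}[\log u]$. The
map $\varphi_q$ is injective, and $\partial$ commutes with $G_K$. For
$r\le\rho_n$ we extend $\iota_n$ to a $G_K$-equivariant map
$\Bt_{\rig}^{\dagger,r}[\log u,1/t_K]\to\B_{\dR}$ by setting
\begin{equation}\label{eq:log}
\iota_n(\log u)=\log u_n+\log(\iota_n(u)/u_n)\in K_n[[t_K]],
\end{equation}
where $\log p=0$.

The following is Proposition 3.4 of \cite{Be02}, together with the
discussion preceding it. We write
$\Bt_{\log,0}^{+}=\cap_k\varphi^k(\B_{\st}^{+})$, which is a subring of
both $\B_{\st}^{+}$ and $\Bt_{\log,0}^{\dagger}$.

\begin{prop}\label{prop:berger}
For every $p$-adic representation $U$ of $G_K$, the natural maps
\[
(\B_{\st}^{+}\otimes_{\Q_p}U)^{G_K}\longleftarrow
(\Bt_{\log,0}^{+}\otimes_{\Q_p}U)^{G_K}\longrightarrow
(\Bt_{\log,0}^{\dagger}\otimes_{\Q_p}U)^{G_K}
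\]
are isomorphisms of finite dimensional $(\varphi,N)$-modules over $K_0$.
\end{prop}

\begin{cor}\label{cor:st}
There is a natural identification
\[
\D_{\st,K}(V)=(\Bt_{\log}^{\dagger}[1/t_K]\otimes_KV)^{G_K},
\]
compatible with $\varphi_q$ and $N$. This space is a union of finite
dimensional $\varphi_q$-stable subspaces.
\end{cor}

\begin{proof}
Take $U=Kt_K^{-k}\otimes_KV$ in Proposition \ref{prop:berger}. For each
of the three rings $B$, the module
$(B\otimes_{K_0}K)\otimes_KU=B\otimes_{K_0}U$ is the direct summand of
$B\otimes_{\Q_p}U$ on which the two actions of $K_0$ agree. It is stable
under $G_K$, $\varphi_q$ and $N$. Pass to these summands and take the
union over $k$, noting that $t_K\in\Bt_{\log,0}^{+}\otimes_{K_0}K$.
\end{proof}

\section{Lubin-Tate $(\varphi_q,\Gamma_K)$-modules}

From now on $V$ is $K$-analytic. We recall the right hand side of
Theorem A and then prove the theorem.

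\subsection{The module $\D_{\rig,K}^{\dagger}(V)$ and its invariants}

Berger's construction (Theorems C and D of \cite{Be16}) attaches to $V$,
functorially, a $(\varphi_q,\Gamma_K)$-module
$\D=\D_{\rig,K}^{\dagger}(V)$ which is free of rank $d$ over
$\B_{\rig,K}^{\dagger}$. Its elements are pro $K$-analytic, and it comes
with a $(\varphi_q,G_K)$-equivariant identification
\begin{equation}\label{eq:comparison}
\Bt_{\rig}^{\dagger}\otimes_{\B_{\rig,K}^{\dagger}}\D
=\Bt_{\rig}^{\dagger}\otimes_KV.
\end{equation}

Fix a basis $e_1,\dots,e_d$ of $\D$ and put
$\D^r=\oplus_i\B_{\rig,K}^{\dagger,r}e_i$. Two bases give the same $\D^r$
once $r$ is close to $1$. We always take $r$ so close to $1$ that $\D^r$
is stable under $\Gamma_K$, the $e_i$ are pro $K$-analytic in $\D^r$, and
the $e_i$ form a basis of $\Bt_{\rig}^{\dagger,r}\otimes_KV$. For
$n\gg0$ set
\[
\D_{\dif,K}^{+}(\D)=K_\infty[[t_K]]
\otimes_{\iota_n,\B_{\rig,K}^{\dagger,r}}\D^r.
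\]
The modules obtained from $n$ and $n+1$ are identified by
$1\otimes\varphi_q$. With
$\D_{\log}=\B_{\log,K}^{\dagger}\otimes_{\B_{\rig,K}^{\dagger}}\D$, the
invariants of $\D$ are
\begin{align*}
\D_{\Sen,K}(\D)&=\D_{\dif,K}^{+}(\D)/t_K, &
\D_{\cris,K}(\D)&=\D[1/t_K]^{\Gamma_K},\\
\D_{\dif,K}(\D)&=\D_{\dif,K}^{+}(\D)[1/t_K], &
\D_{\st,K}(\D)&=\D_{\log}[1/t_K]^{\Gamma_K},\\
\D_{\dR,K}(\D)&=\D_{\dif,K}(\D)^{\Gamma_K}.
\end{align*}

\subsection{The dictionary}

\begin{thm}\label{thm:main}
Let $V$ be $K$-analytic and let $\D=\D_{\rig,K}^{\dagger}(V)$.

1. For $*\in\{\Sen,\dif,\dR\}$, the maps $\iota_n$ with $n\gg0$ induce a
natural $\Gamma_K$-equivariant isomorphism
$\D_{*,K}(\D)\cong\D_{*,K}(V)$. The lattices $\D_{\dif,K}^{+}$
correspond, and hence so do the filtrations on $\D_{\dR,K}$.

2. For $*\in\{\cris,\st\}$, the identification \eqref{eq:comparison}
induces a natural isomorphism $\D_{*,K}(\D)\cong\D_{*,K}(V)$ which
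commutes with $\varphi_q$ and $N$.
\end{thm}

\begin{proof}
For $\rho_n\ge r$, put $\varepsilon_i=\iota_n(e_i)$. By (R3), these
vectors form a basis of $\B_{\dR}^{+}\otimes_KV$ and belong to
$\D_{\dif,K}^{+}(V)$, and their $K_n[[t_K]]$-span is stable under
$\Gamma_K$. Proposition \ref{prop:basis} says precisely that
$1\otimes\iota_n$ is an isomorphism
$\D_{\dif,K}^{+}(\D)\to\D_{\dif,K}^{+}(V)$, and that it induces an
isomorphism $\D_{\Sen,K}(\D)\to\D_{\Sen,K}(V)$. These maps do not depend
on the basis, and they are compatible with a change of $n$ because
$\iota_{n+1}\circ\varphi_q=\iota_n$. The rest of (1) follows from
\eqref{eq:formal}.

For (2), Corollary \ref{cor:st} and \eqref{eq:comparison} give an
inclusion $\D_{\st,K}(\D)\subset\D_{\st,K}(V)$ which respects $\varphi_q$
and $N$. To see that it is an equality, we must show that
$\D_{\st,K}(V)\subset\D_{\log}[1/t_K]$. Write $x\in\D_{\st,K}(V)$ as
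\[
x=t_K^{-k}\sum_{i=1}^{d}F_ie_i,\qquad
F_i=\sum_{j=0}^{b}f_{ij}(\log u)^j,\qquad
f_{ij}\in\Bt_{\rig}^{\dagger,r},
\]
with $r$ close to $1$, and choose $n$ with $\rho_n^2\ge r$.

Each $\partial^jx$ is fixed by $G_K$, so
$\iota_n(\partial^jx)\in\D_{\dR,K}(V)$. By Lemma \ref{lem:level} there is
$m\ge n$ such that $\iota_n(\partial^jF_i)\in K_m((t_K))$ for all $i$ and
all $j\le b$. Now
\[
\partial^jF_i=j!\,f_{ij}+\sum_{l>j}\frac{l!}{(l-j)!}f_{il}(\log u)^{l-j},
\]
so \eqref{eq:log} and descending induction on $j$ show that
$\iota_n(f_{ij})\in K_m((t_K))$. By Corollary \ref{cor:descent}, every
$\varphi_q^{m-n}(f_{ij})$ lies in $\B_{\rig,K}^{\dagger}$. Therefore
$\varphi_q^{m-n}(x)\in\D_{\log}[1/t_K]$.

Let $S$ be a finite dimensional $\varphi_q$-stable subspace of
$\D_{\st,K}(V)$. Applying the above to a basis of $S$, we get
$\varphi_q^{a}(S)\subset\D_{\log}[1/t_K]$ for $a\gg0$. Since $\varphi_q$
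is $K$-linear and injective, $\varphi_q^{a}(S)=S$. Such subspaces exhaust
$\D_{\st,K}(V)$ by Corollary \ref{cor:st}, so (2) holds for $*=\st$.
Finally, the kernel of $N$ on $\D_{\log}[1/t_K]$ is $\D[1/t_K]$, and
taking kernels of $N$ gives the case $*=\cris$.
\end{proof}

\end{document}
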